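\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Pa}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\graph}{graph}

\title[Weierstrass-type functions with random amplitudes]{Hausdorff dimension and local times of Weierstrass-type functions with general random amplitudes}
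\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the series
$$f(x)=\sum_{n=0}^\infty a^n\xi_n\,g(b_nx+\theta_n),$$
where $g$ is any non-constant periodic Lipschitz function, $0<a<1$, $b_{n+1}/b_n\ge b>1/a$, the phases are arbitrary and the $\xi_n$ are independent and identically distributed. We find the almost sure Hausdorff, packing and box dimensions of the graph for every non-degenerate distribution with a logarithmic moment, including random signs. If the distribution has a bounded density, then the occupation measure is almost surely absolutely continuous. If moreover the level sets of $g$ have dimension zero, then $f$ has a jointly H\"older continuous local time in the whole range $ab>1$.
\end{abstract}

\maketitle

\section{Introduction}

The functions considered here are modelled on the Weierstrass function
$$W(x)=\sum_{n=0}^\infty a^n\cos(2\pi b^nx),\qquad 0<a<1<ab,$$
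which is nowhere differentiable for all these parameters (Hardy \cite{Ha}). The dimension theory of such graphs began with Besicovitch and Ursell \cite{BU}. Kaplan, Mallet-Paret and Yorke \cite{KMY} showed that the graph of $W$ has box dimension $D=2+\log a/\log b$. For integer $b$, the Hausdorff dimension was shown to equal $D$ by Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} for $a$ close to $1$, and by Shen \cite{Sh} for all $a$.

If the cosine is replaced by another periodic function $g$, the series may collapse to a smooth function. For integer $b$ this is the only obstruction to the dimension formula when $g$ is analytic (Ren and Shen \cite{RS}) or $C^r$ with $r>1$ (Li, Pan, Tong and Xu \cite{LPTX}). For real $b$, Iuzhakov recently treated the cosine with arbitrary phases (see the account in \cite{Liu}), and Liu \cite{Liu} proved the dichotomy for analytic $g$ and zero phases.

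Hunt \cite{Hu} obtained the dimension $D$ for analytic $g$ and independent uniform phases. For related complex series see \cite{LLZ}. Romanowska \cite{Ro} randomized the amplitudes instead, which allows arbitrary phases and any frequencies with $b_{n+1}/b_n\to b$. She proved that the dimension is almost surely $D$ if the amplitudes are independent and uniform on $(-a^n,a^n)$, and $g$ is $C^1$ with finitely many critical points in a period. Our first theorem removes the assumptions on the shape of the distribution, on the critical points and on the convergence of the ratios.

\begin{thmA}
Let $f(x)=\sum_{n=0}^\infty a_ng(b_nx+\theta_n)$, where
\begin{enumerate}
\item $a_n=a^n\xi_n$, $0<a<1$, and the $\xi_n$ are independent, identically distributed, not almost surely constant, with $\E\log^+|\xi_0|<\infty$,
\item $b_n>0$, and $b_{n+1}/b_n\ge b$ for all large $n$, where $ab>1$,
\item $\theta_n\in\R$,
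\item $g:\R\to\R$ is periodic, Lipschitz and non-constant.
\end{enumerate}
Put $\underline b=\liminf b_n^{1/n}$ and $\overline b=\limsup b_n^{1/n}$, the value $\infty$ being allowed. Then almost surely, for every bounded set $E$ of positive Lebesgue measure,
\begin{align*}
\dim_H\graph f|_E&=\underline{\dim}_B\graph f|_E=2+\frac{\log a}{\log\underline b},\\
\dim_P\graph f|_E&=\overline{\dim}_B\graph f|_E=2+\frac{\log a}{\log\overline b}.
\end{align*}
In particular, all these dimensions equal $D$ if $b_{n+1}/b_n\to b>1/a$.
\end{thmA}

\begin{remark}
The theorem applies to $\sum\pm a^ng(b_nx+\theta_n)$, and $g$ may be constant on intervals. No distribution excluded in \textnormal{(1)} can be admitted: without the logarithmic moment $a_n\not\to0$, and for constant $\xi_n$ the series may be smooth. In \textnormal{(4)}, the Lipschitz condition cannot be replaced by a H\"older condition with any exponent below $1$ (Example \ref{ex:holder}).
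\end{remark}

Our second subject is the occupation measure
$$\mu_I(S)=|\{x\in I: f(x)\in S\}|,$$
where $I$ is a bounded interval and $|\cdot|$ is Lebesgue measure. For the amplitudes and functions $g$ of \cite{Ro}, it is proved there that $\mu_I$ almost surely has an $L^2$ density if $a^2b>1$. The range $ab>1$ is reached there only for $b_n=b^n$, $b\in\N$, $\theta_n=0$. Square integrable densities are also known for prevalent Weierstrass-type functions with integer base; see the survey \cite{Bu}, and \cite{ABK} for prevalent H\"older functions. Continuous densities for the Weierstrass and Takagi functions with integer base were obtained for some parameters by Selmi and Yu \cite{SY}, partly using work of Leclerc, Sabri and Sahlsten.

\begin{thmB}
Assume \textnormal{(1)--(4)}, let $\xi_0$ have a bounded density, and let $J$ be a bounded interval.
\begin{enumerate}
\item[(i)] Almost surely $\mu_J$ is absolutely continuous.
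\item[(ii)] Let $d=\sup_y\dim_Hg^{-1}(y)$ and suppose that $ab^{1-d}>1$. Then for every
$$0<\tau<1+\frac{\log a}{(1-d)\log b}$$
there is $\gamma>0$ such that almost surely the densities $\ell_I$ of $\mu_I$ satisfy
$$\sup_{I\subset J}|I|^{-\tau}\|\ell_I\|_{C^\gamma(\R)}<\infty,$$
where the supremum is over intervals.
\end{enumerate}
\end{thmB}

The functions $g$ of \cite{Ro} have $d=0$. For them, part (ii) replaces $a^2b>1$ by $ab>1$, and an $L^2$ density by a jointly H\"older continuous local time. When $ab^{1-d}<1$ the density can be unbounded (Example \ref{ex:threshold}).

\begin{corC}
Let $f(x)=\sum a_ng(b^nx+\theta_n)$ on $J=[0,1]$, where $b>1/a$ is real, the $a_n$ are independent and uniform on $(-a^n,a^n)$, and $g$ is periodic and Lipschitz with countable level sets. Then almost surely the graph has dimension $D$, the density $\ell_J$ is H\"older continuous, and every level set of $f$ has upper box dimension at most $D-1$. Moreover, $\dim_Hf^{-1}(y)=D-1$ for all $y$ in an open dense subset of $f(J)$.
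\end{corC}

The energy method of \cite{Hu,Ro} needs the increments of $f$ to have densities, so we prove Theorem A by entropy. We use local entropy averages, as in Hochman and Shmerkin \cite{HS}, and Hochman's inverse theorem \cite{Ho}. Lemma \ref{lem:height} is modelled on \cite[Theorem 1.3]{Ho}. Comparing projections of a measure that is uniform across scales is in the spirit of Orponen \cite{Or} and Wu \cite{Wu}. Here the two projections come from resampling a single coefficient; a different resampling, of phases, appears in \cite{Liu}. Theorem B(ii) follows Berman's moment method \cite{Be}, with local nondeterminism replaced by two averaged estimates. We do not decide whether Theorem B(i) holds for singular distributions.

Section 2 collects the tools. Theorem A is proved in Section 3. Section 4 proves Theorem B up to a moment estimate, which is established in Section 5. Section 6 contains the proof of Corollary C and the examples.

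\section{Preliminaries}

Standard facts on dimensions can be found in \cite{Fa,Ma}. Logarithms are to base $2$, and $C,c$ denote positive constants that may change from line to line.

In Sections 2--5 we assume that $J=[0,1)$, that $g$ has period $1$ and Lipschitz constant $L$, and that
$$|g|\le1,\qquad \int_0^1g=0,\qquad b_0=1,\qquad b_{n+1}\ge bb_n\ \text{ for all }n.$$
To arrange this, drop finitely many terms, make affine changes of both variables, and cover the interval by unit intervals. Note that adding a constant to $g$ only adds a random constant to $f$. The dropped terms form a Lipschitz function, which does not affect the dimensions of the graph. In the proof of Theorem B they are to be added back. They are independent of the remaining coefficients, so our upper bounds for densities and characteristic functions stay valid.

For a $1$-periodic function $\phi$ write $\phi_n(x)=\phi(b_nx+\theta_n)$. Let $\Pa_n$ be the partition of $J$ into dyadic intervals whose length lies in $[1/b_n,2/b_n)$.

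\begin{lemma}\label{lem:corr}
Let $\phi$ be $1$-periodic and Lipschitz with mean zero. If $T$ is an interval with $|T|\ge1/b_m$ and $m\le n<n'$, then the averages over $T$ satisfy
$$|\avg_T\phi_n|+\Big|\avg_T\phi_n^2-\int_0^1\phi^2\Big|\le C_\phi b^{m-n},\qquad|\avg_T\phi_n\phi_{n'}|\le C_\phi b^{n-n'}.$$
\end{lemma}

\begin{proof}
The first bound follows by removing whole periods. For the second, integrate by parts, using a primitive of $\phi_{n'}$ of size $O(1/b_{n'})$ and $|\phi_n'|=O(b_n)$.
\end{proof}

Let $[y]_m$ be the half-open dyadic interval of length $2^{-m}$ containing $y$. We write $H$ for Shannon entropy and $\mathbf I$ for mutual information. If a bounded random variable $Y$ has law $\nu$, put
$$H_K(\nu)=H([Y]_K),\qquad H(\nu;m,k)=H\big([Y]_{m+k}\,\big|\,[Y]_m\big)\in[0,k].$$
Both are concave in $\nu$. Let $d_W$ be the $L^1$ Wasserstein distance. We use two elementary facts.
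\begin{itemize}
\item[(E1)] $H(\nu;m,k)$ changes by at most an absolute constant if $Y$ is translated by a constant and perturbed by at most $2^{-m-k}$.
\item[(E2)] If $d_W(\nu,\nu')\le2^{-K}$, then $|H_K(\nu)-H_K(\nu')|$ is at most an absolute constant.
\end{itemize}
In (E1), the old and new cells determine each other up to boundedly many choices. In (E2), the integer $\lfloor2^KY\rfloor-\lfloor2^KY'\rfloor$ has mean modulus at most $2$ in an optimal coupling, and hence bounded entropy.

For a given $k$ put $e_j(\nu)=H(\nu;j,k)/k$. The next statement is \cite[Theorem 2.7]{Ho}, with the conclusion averaged over component measures.

\begin{theorem}[Hochman]\label{thm:hochman}
For every $\eta>0$ and $k\in\N$ there is $\delta>0$ such that the following holds for all large $K$. If $\nu,\rho$ are probability measures on $[0,1]$ and $H_K(\nu*\rho)<H_K(\nu)+\delta K$, then all but at most $\eta K$ of the integers $0\le j<K$ satisfy $e_j(\nu)\ge1-\eta$ or $e_j(\rho)\le\eta$.
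\end{theorem}

\begin{lemma}\label{lem:inverse}
Let $0\le s<1$, $\eta,R>0$ and $k\in\N$. There is $\delta>0$ such that for all large $K$, and all probability measures $\nu,\rho$ whose supports have diameter at most $R$,
$$(1-s)H_K(\rho)\le\sum_{j<K}(e_j(\nu)-s)_++\frac{H_K(\nu*\rho)-H_K(\nu)}{\delta}+3\eta K.$$
\end{lemma}

\begin{proof}
Take $\delta$ from Theorem \ref{thm:hochman}. If the numerator is at least $\delta K$, use $H_K(\rho)\le K+O_R(1)$. Otherwise apply the theorem after integer translations and a dyadic rescaling. For all but $\eta K+O_R(1)$ indices we get
$$(1-s)e_j(\rho)\le(e_j(\nu)-s)_++\eta.$$
Now sum over $j$. We have $\sum_{j<K}e_j(\rho)=H_K(\rho)+O_R(k)$, and the numerator is at least $-1$ by concavity.
\end{proof}

\section{Hausdorff dimension}

Let $n(m)$ be the least $n\ge0$ with $a^n\le2^{-m}$, so that $a<a^{n(m)}2^m\le1$. Put $\I_m=\Pa_{n(m)}$. Let $\lambda_m$ be the length of the intervals of $\I_m$, and $I_m(x)$ the one containing $x$. We call $m$ the \emph{level}.

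Extend $(\xi_n)$ to an independent, identically distributed sequence indexed by $\Z$, and put
$$\omega=\max\{a,1/(ab)\},\qquad\Xi_n=\sup_{i\in\Z}\omega^{|i|/2}|\xi_{n+i}|.$$
The logarithmic moment gives $\log^+|\xi_n|=o(|n|)$ almost surely. Hence $(\Xi_n)$ is a finite, stationary, ergodic sequence with $\log^+\Xi_n=o(n)$.

On an interval $I\in\I_m$, the $n$th term of $f$ oscillates by at most
\begin{equation}\label{eq:term}
C2^{-m}\omega^{|n-n(m)|}|\xi_n|.
\end{equation}
This follows from the Lipschitz bound for $n<n(m)$ and from $|g|\le1$ for $n\ge n(m)$. Therefore
\begin{equation}\label{eq:osc}
\osc_If\le C\,\Xi_{n(m)}2^{-m}\qquad(I\in\I_m).
\end{equation}

\subsection{Upper bound}
For $j\ge1$ let $m(j)$ be the least $m$ with $\lambda_m\le2^{-j}$. We have $n(m)=m/\log(1/a)+O(1)$ and $\log(1/\lambda_m)=\log b_{n(m)}+O(1)$. Since $(b_n)$ increases, it follows that
\begin{equation}\label{eq:mj}
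\limsup_{j\to\infty}\frac{m(j)}j=\frac{\log(1/a)}{\log\underline b}<1,\qquad
\liminf_{j\to\infty}\frac{m(j)}j=\frac{\log(1/a)}{\log\overline b}.
\end{equation}
Each dyadic interval of length $2^{-j}$ in $J$ lies in an interval of $\I_{m(j)-1}$. By \eqref{eq:osc}, almost surely the graph is covered by $2^{2j-m(j)+o(j)}$ squares of side $2^{-j}$. This gives all the upper bounds in Theorem A.

\subsection{Lower bound}
Put $\pi_T=\mu_T/|T|$ and
$$h_k=\inf\{\E H(\pi_I;m,k):m\ge0,\ I\in\I_m\}.$$
The chain rule and concavity give $h_{k+k'}\ge h_k+h_{k'}$. So we may define
$$s=\lim_{k\to\infty}h_k/k=\sup_kh_k/k\in[0,1].$$

\begin{prop}\label{prop:s}
We have $s=1$.
\end{prop}

We first turn the definition of $s$ into a pointwise estimate. If an interval $T$ is a union of elements of $\I_m$, put
$$\iota_{T,m,N}(x)=-\log\frac{\pi_T([f(x)]_{m+N})}{\pi_T([f(x)]_m)}\ge0.$$
The average of this function over $T$ is $H(\pi_T;m,N)$. Given $\Gamma$, call the level $m$ \emph{good} if $\Xi_{n(m)}\le\Gamma$, and \emph{bad} otherwise. The probability of being bad does not depend on $m$ and tends to $0$ as $\Gamma\to\infty$. Let $\beta(m,N)$ be the number of bad levels in $[m,m+N)$.

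\begin{lemma}\label{lem:local}
For every $\epsilon>0$ there is $k$ such that for each sufficiently large $\Gamma$ there are $C,c>0$ with
$$\Prob\big(\iota_{T,m,N}(X)<(s-\epsilon)N-k\beta(m,N)\big)\le Ce^{-cN}$$
for all $T,m,N$ as above. Here $X$ is uniform on $T$ and independent of $(\xi_n)$.
\end{lemma}

\begin{proof}
In this proof $O(1)$ denotes an absolute constant. Fix a large $k$, then $\Gamma$ such that a level is bad with probability at most $1/k$, and then a large integer $w$. Let $l=\lfloor N/k\rfloor$ and $m_i=m+ik$. For $0\le i<l$ put
$$q_i(y)=2^{-k}+\frac{\pi_T([y]_{m_{i+1}})}{\pi_T([y]_{m_i})},\qquad
U_i(x)=\min_{x'\in I_{m_i+w}(x)}\big(-\log q_i(f(x'))\big),$$
with $0/0=0$. Then $-1\le U_i\le k$, and $\iota_{T,m,N}\ge\sum_iU_i$ almost everywhere on $T$. Let $F_i(x)=H(\pi_{I_{m_i}(x)};m_i,k)$. Define $\widetilde F_i$ in the same way, keeping only the terms of $f$ with $|n-n(m_i)|\le w$.

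Suppose that $m_i$ is good. Since $\omega\ge a$, we have $\Xi_{n(m_i+w)}\le C\Gamma2^{w/2}$. So for large $w$, by \eqref{eq:osc}, $f$ oscillates by at most $2^{-m_{i+1}}$ on each interval of $\I_{m_i+w}$. Hence $U_i\ge-\log q_i^*(f)$, where $q_i^*(y)$ is the sum of the values of $q_i$ on $[y]_{m_{i+1}}$ and its two neighbours. The values of $q_i^*$ on the $2^k$ subintervals of $[y]_{m_i}$ add up to $O(1)$. By Gibbs' inequality,
$$\avg_{I_{m_i}(x)}U_i\ge F_i(x)-O(1).$$
By \eqref{eq:term}, for large $w$ the terms omitted in $\widetilde F_i$ oscillate in total by at most $2^{-m_{i+1}}$ on $I_{m_i}(x)$. So $F_i=\widetilde F_i+O(1)$ by (E1). Allowing now for bad levels, we obtain
$$\avg_{I_{m_i}(x)}U_i\ge\widetilde F_i(x)-O(1)-k\mathbf 1_{\{m_i\text{ bad}\}},\qquad\E\widetilde F_i(x)\ge h_k-O(1).$$

For fixed coefficients, the variables $U_i(X)-\avg_{I_{m_i}(X)}U_i$, with $i$ in one residue class modulo $w$, are bounded martingale differences. For fixed $x$, the bounded variables $\widetilde F_i(x)$ are independent along residue classes modulo a constant depending on $w$ and $a$. Apply the Azuma--Hoeffding inequality to both families. With probability at least $1-Ce^{-cN}$ we get
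$$\sum_iU_i(X)\ge l(h_k-O(1))-k\beta(m,N).$$
Since $h_k/k\to s$, the lemma follows.
\end{proof}

Choosing $\Gamma$ large and then using Jensen's inequality, we obtain, uniformly in $T$ and $m$,
\begin{equation}\label{eq:neg}
\E\big(sN-H(\pi_T;m,N)\big)_+\le\E\avg_T(sN-\iota_{T,m,N})_+=o(N).
\end{equation}

\begin{proof}[Proof of Theorem A, assuming Proposition \ref{prop:s}]
Lift Lebesgue measure on $J$ to the graph. Put $T=[x]_j$ and $m=m(j)$. The dyadic square of side $2^{-j}$ containing $(x,f(x))$ has measure at most $2^{-j-\iota_{T,m,j-m}(x)}$, and $j-m\ge cj$ for large $j$ by \eqref{eq:mj}.

Fix $\epsilon>0$ and take $k$ from Lemma \ref{lem:local}. If $\Gamma$ is large, the ergodic theorem gives $k\beta(0,j)\le\epsilon j$ for all large $j$, almost surely. Now apply Lemma \ref{lem:local} and the Borel--Cantelli lemma. Almost surely, for almost every $x$, the square has measure at most $2^{-(2j-m(j)-2\epsilon j)}$ for all large $j$.

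Let $\epsilon\to0$. By \eqref{eq:mj}, the lower and upper dyadic local dimensions of the lifted measure are almost everywhere at least $2+\log a/\log\underline b$ and $2+\log a/\log\overline b$ respectively. These numbers are therefore lower bounds for the Hausdorff and packing dimensions of every set of positive lifted measure.
\end{proof}

\subsection{Proof of Proposition \ref{prop:s}}
Suppose that $s<1$. Let $I\in\I_m$ have left endpoint $x_I$. Its \emph{height} is $f(x_I)$. Its \emph{shape} $\nu_I$ (at level $m$) is the law of $2^m(f(x)-f(x_I))$ for $x$ uniform on $I$.

We shall work in an interval $T$ that nearly attains the infimum $h_N$. There, heights carry almost no fine information once the shape is known. We then resample one coefficient and show that the difference between the old and new heights must carry such information.

Given $T\in\I_{m_0}$, let $X$ be uniform on $T$ and $Y=f(X)$. For $m\ge m_0$ let $O_m$ be the height of $I_m(X)$. All entropies below are taken over $X$ with the coefficients fixed, and $\E$ is the expectation over the coefficients.

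Given $K$, call a partition of $\I_m$ \emph{admissible} if any two shapes in one class are at $d_W$-distance at most $2^{-K}$. Write $Z$ for the class of $I_m(X)$, and put
$$\Theta_m=\max H\big([O_m]_{m+K}\,\big|\,[O_m]_m,Z\big)\le K,$$
the maximum being over admissible partitions. If $N$ is a multiple of $K$, let $\M=\{m_0,m_0+K,\dots,m_0+N-K\}$.

\begin{lemma}\label{lem:height}
Let $\eta>0$, and let $K$ be sufficiently large in terms of $\eta$. If $N$ is a multiple of $K$ and
\begin{equation}\label{eq:extremal}
\E H(\pi_T;m_0,N)\le sN+1,
\end{equation}
then $\sum_{m\in\M}\E\Theta_m\le\eta N$.
\end{lemma}

\begin{proof}
Choose $\Gamma$ so that a level is bad with probability at most $\eta$. By \eqref{eq:osc}, at good levels all shapes are supported in $[-R,R]$ for some $R=R(\Gamma)\ge1$. By (E1), $ke_j(\nu_I)=H(\pi_I;m+j,k)+O(1)$. So by \eqref{eq:neg} we can fix $k$ with
\begin{equation}\label{eq:ej}
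\E(s-e_j(\nu_I))_+\le\eta\qquad\text{for all }j,\ m\text{ and }I\in\I_m.
\end{equation}
Take $\delta$ from Lemma \ref{lem:inverse}, for supports of diameter $2R$. Let $\avg_I$ denote the average over the intervals $I\in\I_m$ contained in $T$, and put
$$S_m=H(\pi_T;m,K),\qquad S_m'=\avg_IH(\pi_I;m,K).$$
Then $S_m'\le S_m$ and $\E S'_m\ge h_K$.

Let $m$ be good, fix an admissible partition, and put $\Lambda=([O_m]_m,Z)$. Let $\rho_I$ be the law of $2^mO_m$ conditioned on the value that $\Lambda$ takes on $I$. By admissibility, the law of $2^mY$ under the same condition is within $d_W$-distance $2^{-K}$ of $\nu_I*\rho_I$. Also, $\Lambda$ determines $[Y]_m$ up to $O(R)$ choices. So by (E2),
$$\avg_IH_K(\nu_I*\rho_I)\le H([Y]_{m+K}\mid\Lambda)+O(1)\le S_m+O_R(1).$$
Moreover,
$$\avg_IH_K(\nu_I)\ge S_m'-O(1),\qquad\avg_IH_K(\rho_I)=H([O_m]_{m+K}\mid\Lambda).$$
For large $K$, Lemma \ref{lem:inverse} now gives
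$$(1-s)\Theta_m\le\avg_I\sum_{j<K}(e_j(\nu_I)-s)_++\frac{S_m-S'_m}\delta+4\eta K+K\mathbf 1_{\{m\text{ bad}\}}.$$
At bad levels this inequality holds trivially.

We have $\avg_I\sum_{j<K}e_j(\nu_I)=S_m'+O(k)$. Together with \eqref{eq:ej} and $h_K\le sK$, this shows that the first term on the right has expectation at most $\E S_m-h_K+2\eta K$. Thus
$$(1-s)\E\Theta_m\le(1+\delta^{-1})(\E S_m-h_K)+7\eta K.$$
By \eqref{eq:extremal}, $\sum_{m\in\M}(\E S_m-h_K)\le N(s-h_K/K)+1$. Since $\delta$ does not depend on $K$, we get $(1-s)\sum_m\E\Theta_m\le8\eta N$ for large $K$. As $\eta$ was arbitrary, the lemma follows.
\end{proof}

\emph{Step 1: parameters.} Since $g'\ne0$ on a set of positive measure, there are $\kappa\in(0,1)$ and a $1$-periodic set $G$ with $|G\cap J|\ge2\kappa$ such that
\begin{equation}\label{eq:G}
|g(t')-g(t)|\ge\kappa|t'-t|\qquad(t\in G,\ |t'-t|\le\kappa).
\end{equation}
Decreasing $\kappa$, we also have $\Prob(\kappa\le|\xi_0-\xi_1|\le1/\kappa)\ge2\kappa$. Put $\eta=\kappa^2(1-s)/4$. Choose $\Gamma$ so that a level is bad with probability at most $\eta$, and $R$ so that shapes at good levels are supported in $[-R,R]$. From now on, constants in $O(\cdot)$ may depend on these choices, but not on $K$ or $N$.

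Take $K$ large. The probability measures on $[-R,R]$ form a $d_W$-compact space. Partition it into at most $2^M$ Borel sets of diameter at most $2^{-K-1}$, where $M=M(K)\in\N$. Choose $v\in\N$ with $(ab)^v\ge2^K$. Finally, take a large multiple $N$ of $K$. Since $h_N\le sN$, there are $m_0$ and $T\in\I_{m_0}$ satisfying \eqref{eq:extremal}. Put $\widehat Y=[Y]_{m_0+N}$.

For good $m$, let $Z_m$ be the member of our partition containing the shape of $I_m(X)$. For bad $m$, let $Z_m$ be constant. In both cases $H(Z_m)\le M$.

\emph{Step 2: choice of a coefficient.} For $1\le i\le M$ put $n_i=n(m_0)+iv$ and $p_i=\lceil\log(a^{n_i}b_{n_i})\rceil$. Then $p_{i+1}\ge p_i+K$. So for each $m$ the chain rule gives
$$\sum_{i=1}^M\mathbf I\big([X]_{p_i+m+K};Z_m\,\big|\,[X]_{p_i+m},\widehat Y\big)\le H(Z_m)\le M.$$
Hence there is a non-random $i$ such that, with $n=n_i$, $p=p_i$ and $X_m=[X]_{p+m}$,
\begin{equation}\label{eq:info}
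\sum_{m\in\M}\E\,\mathbf I(X_{m+K};Z_m\mid X_m,\widehat Y)\le N/K.
\end{equation}

Replace $\xi_n$ by an independent copy $\widetilde\xi_n$, and denote the resulting objects by $\widetilde f,\widetilde O_m,\widetilde\Theta_m$. Since $\widetilde f$ has the same law as $f$, Lemma \ref{lem:height} also applies to $\widetilde\Theta_m$. Goodness will always refer to the original coefficients. Put
$$V=\widetilde f-f=a^n(\widetilde\xi_n-\xi_n)g_n,\qquad A=\{x\in T:b_nx+\theta_n\in G\}.$$
As $b_n|T|\ge1$, we have $P_A:=|A|/|T|\ge\kappa$. Write $H^A$ for $P_A$ times the entropy conditioned on the event $X\in A$, so that $H^A\le H$. Let $\mathcal E$ be the event that $m_0$ is good and $\kappa\le|\widetilde\xi_n-\xi_n|\le1/\kappa$. Then $\Prob(\mathcal E)\ge\kappa$.

\emph{Step 3: the two heights determine the digits of $X$.} Assume $\mathcal E$. Then $V$ has Lipschitz constant at most $L2^p/\kappa$. If $n(m)\ge n$, then
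$$2^{p+m}\lambda_m\le4(ab)^{n-n(m)},\qquad b_n2^{-p-m}\le a^{-Mv-1}2^{m_0-m}.$$
So there is $m_*$, independent of $N$, $m_0$ and $T$, such that for $m\ge m_0+m_*$:
\begin{itemize}
\item[(a)] $V$ oscillates by at most $2^{-m-K-2}$ on each interval of $\I_m$;
\item[(b)] $|V(x)-V(x')|\ge\kappa^22^{p-1}|x-x'|$ whenever $x,x'\in A$ and $[x]_{p+m}=[x']_{p+m}$.
\end{itemize}
Here (b) follows from \eqref{eq:G}.

Let such an $m\in\M$ be good. By (a), the partition defined by $Z_m$ is admissible for both $f$ and $\widetilde f$, and
$$|\widetilde O_m-O_m-V(X)|\le2^{-m-K}.$$
We also have $|O_m-Y|\le R2^{-m}$, and $V$ oscillates by $O(2^{-m})$ on the interval $X_m$. So $(X_m,\widehat Y)$ determines $[O_m]_m$ and $[\widetilde O_m]_m$ up to $O(1)$ choices. By (b), on $A$ the triple $(X_m,[O_m]_{m+K},[\widetilde O_m]_{m+K})$ determines $X_{m+K}$ up to $O(1)$ choices. Therefore
$$H^A(X_{m+K}\mid X_m,\widehat Y,Z_m)\le\Theta_m+\widetilde\Theta_m+O(1).$$
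Removing $Z_m$ from the conditioning increases the left side by at most
$$\mathbf I(X_{m+K};Z_m\mid X_m,\widehat Y,\mathbf 1_A(X))\le\mathbf I(X_{m+K};Z_m\mid X_m,\widehat Y)+1.$$
For bad $m$, and for $m<m_0+m_*$, we use the trivial bound $K$. Summing over $\M$ and applying Lemma \ref{lem:height} and \eqref{eq:info}, we get
\begin{equation}\label{eq:small}
\E\big[\mathbf 1_{\mathcal E}H^A(X_{m_0+N}\mid X_{m_0},\widehat Y)\big]\le3\eta N+O(N/K)+m_*+K.
\end{equation}

\emph{Step 4: the contradiction.} For large $K$ we have $2^{p+m_0}|T|\ge a(ab)^v\ge1$. So $H(X_{m_0+N}\mid X_{m_0})=N$. Conditioning on $\mathbf 1_A(X)$ costs at most one bit, and the complement of $A$ contributes at most $(1-P_A)N$. Hence
$$H^A(X_{m_0+N}\mid X_{m_0})\ge P_AN-1.$$
On $\mathcal E$, the variable $[Y]_{m_0}$ takes $O(1)$ values. With $\iota=\iota_{T,m_0,N}$, Gibbs' inequality gives
$$H^A(\widehat Y)\le\avg_T(\mathbf 1_A\iota)+O(1)\le P_AsN+\avg_T(\iota-sN)_++O(1).$$
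By \eqref{eq:extremal} and \eqref{eq:neg}, $\E\avg_T(\iota-sN)_+=o(N)$. Subtracting the last two displayed estimates, we see that the left side of \eqref{eq:small} is at least
$$\kappa^2(1-s)N-o(N)=4\eta N-o(N).$$
This contradicts \eqref{eq:small} when first $K$ and then $N$ are large. Proposition \ref{prop:s} and Theorem A are proved. \qed

\section{Proof of Theorem B}

Put $\Phi(x)=(a^ng_n(x))_{n\ge0}$, an element of the space $c_0$ with the supremum norm. Part (i) rests on the following lemma.

\begin{lemma}\label{lem:typical}
For every small $\epsilon>0$ there is $\delta>0$ such that, for almost every $x\in J$ and all $N\ge N(x)$,
$$\big|\{y\in J:|g_n(y)-g_n(x)|\le\delta\text{ for all }n\le N\}\big|\le b^{-(1-3\epsilon)N}.$$
\end{lemma}

\begin{proof}
The maximal function of the occupation measure of $g$ is finite Lebesgue almost everywhere on the interval $g(\R)$, and $g$ maps null sets to null sets. So there is a $1$-periodic set $G$ of positive measure such that
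$$|\{t'\in J:|g(t')-g(t)|\le r\}|\le Cr\qquad(t\in G,\ r>0).$$
Suppose that $\dist(t,G)\le2\delta$. By the Lipschitz condition, the $\delta$-neighbourhood of $\{t'\in J:|g(t')-g(t)|\le\delta\}$ has measure $O(\delta)$. So this set is covered by $C_1$ intervals of length $\delta$, with $C_1$ independent of $\delta$.

Let $\phi=\mathbf 1_G-|G\cap J|$. Approximate $\phi$ in $L^2$ by Lipschitz functions of mean zero and apply Lemma \ref{lem:corr}. This shows that
$$\avg_T\Big|\frac1M\sum_{n=m}^{m+M-1}\phi_n\Big|^2\longrightarrow0\qquad(M\to\infty),$$
uniformly in $m$ and $T\in\Pa_m$. So we can fix $M$ such that all but a proportion $\epsilon$ of the points $x$ of each such $T$ satisfy $b_nx+\theta_n\in G$ for some $n\in[m,m+M)$.

Let $k$ be large, $\delta=b^{-k}$ and $m_i=i(M+k)$. Let $B_i$ be the union of those intervals of $\Pa_{m_{i+1}}$ that contain no point $x$ with $b_nx+\theta_n\in G$ for some $n\in[m_i,m_i+M)$. The conditional probability of $B_i$ given $\Pa_{m_i}$ is at most $\epsilon$. By the strong law for bounded martingale differences, for almost every $x$ the set $\{i:x\in B_i\}$ has upper density at most $\epsilon$.

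For such $x$ and large $N$, there are therefore $l\ge(1-2\epsilon)N/(M+k)$ indices $n_1<\dots<n_l\le N$, with gaps at least $k$, such that $\dist(b_{n_j}x+\theta_{n_j},G)\le2\delta$.

An interval $T$ of length at least $1/b_{n_j}$ meets at most $3b_{n_j}|T|$ periods of $g_{n_j}$. So the condition with index $n_j$ confines $y\in T$ to intervals of length $\delta/b_{n_j}\ge1/b_{n_j+k}$ and of total length at most $3C_1\delta|T|$. By induction, the set in the lemma has measure at most $(3C_1b^{-k})^l$. For large $k$ this is at most $b^{-(1-3\epsilon)N}$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Choose $\epsilon$ with $ab^{1-3\epsilon}>1$. If $\|\Phi(x)-\Phi(y)\|\le\delta a^N$, then $y$ belongs to the set in Lemma \ref{lem:typical}. So $\int_J\|\Phi(x)-\Phi(y)\|^{-1}dy<\infty$ for almost every $x$. Conditioning on all coefficients but one gives
$$\Prob(|f(x)-f(y)|\le r)\le Cr/\|\Phi(x)-\Phi(y)\|.$$
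By Fatou's lemma and Fubini's theorem, almost surely
$$\liminf_{r\to0}r^{-1}\mu_J([z-r,z+r])<\infty\quad\text{for $\mu_J$-almost every }z.$$
This implies absolute continuity \cite[Theorem 2.12]{Ma}.
\end{proof}

For part (ii), put $\alpha_d=\log(1/a)/((1-d)\log b)<1$, and write $\psi_r(y)=r^{-1}\psi(y/r)$. The next proposition is proved in Section 5.

\begin{prop}\label{prop:moment}
Let $0<\tau'<1-\alpha_d$. There are arbitrarily large even integers $p$ with the following property. If $\psi$ is a real Schwartz function whose Fourier transform is supported in $\{1/2\le|u|\le2\}$, then
$$\E\big(\mu_I*\psi_r(y)\big)^p\le C|I|^{p\tau'}r^3$$
for all intervals $I\subset J$, $y\in\R$ and $0<r\le1$.
\end{prop}

\begin{proof}[Proof of Theorem B(ii)]
Fix $\tau<\tau'<1-\alpha_d$, take $p>1/(\tau'-\tau)$ as in the proposition, and put $\gamma=1/p$. We use a Littlewood--Paley decomposition
$$\mu_I=\mu_I*\varphi+\sum_{j\ge1}\mu_I*\psi_{2^{-j}},$$
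with $\varphi$ a Schwartz function and $\psi$ as in the proposition. The first term has $C^1$ norm $O(|I|)$.

Fix an interval $Q=[-R,R]$ with $R\in\N$. Sobolev's inequality on intervals of length $r$ gives
$$\|h\|_{C^\gamma(Q)}^p\le Cr^{-2}\int_Q\big(|h|^p+|rh'|^p\big).$$
For $h=\mu_I*\psi_r$ we have $rh'=\mu_I*(\psi')_r$. Applying the proposition to $\psi$ and $\psi'$, we get $\E\|h\|^p_{C^\gamma(Q)}\le C|I|^{p\tau'}r$. By Minkowski's inequality the decomposition converges almost surely in $C^\gamma(Q)$, and $\E\|\ell_I\|_{C^\gamma(Q)}^p\le C|I|^{p\tau'}$. Hence
$$\E\sum_{I\text{ dyadic}}\big(|I|^{-\tau}\|\ell_I\|_{C^\gamma(Q)}\big)^p\le C\sum_{j\ge0}2^{j-jp(\tau'-\tau)}<\infty.$$
Up to a null set, every interval is a disjoint union of dyadic intervals with at most two of each length. So the bound extends to all intervals. Since $R$ is arbitrary and $f$ is almost surely bounded, the proof is complete.
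\end{proof}

\section{Proof of Proposition \ref{prop:moment}}

For $x=(x_1,\dots,x_p)\in J^p$ put
$$\Delta(x)=\prod_{j=1}^p\dist\big(\Phi(x_j),\operatorname{span}\{\Phi(x_i):i<j\}\big)^{-1}.$$

\begin{lemma}\label{lem:density}
If $\Delta(x)<\infty$, then $(f(x_1),\dots,f(x_p))$ has a density bounded by $C^p\Delta(x)$.
\end{lemma}

\begin{proof}
By Gaussian elimination, choose successively $w_j\in\Phi(x_j)+\operatorname{span}\{\Phi(x_i):i<j\}$ vanishing at the coordinates $n_1,\dots,n_{j-1}$, and a coordinate $n_j$ at which $|w_j|$ is largest. Then
$$\big|\det\big(a^{n_i}g_{n_i}(x_j)\big)\big|=\prod_j\|w_j\|\ge1/\Delta(x).$$
Now condition on all coefficients except $\xi_{n_1},\dots,\xi_{n_p}$.
\end{proof}

The next lemma holds in a range of exponents that does not depend on $p$.

\begin{lemma}\label{lem:Lq}
For every $p$ and $1\le q<1/\alpha_d$ we have $\Delta\in L^q(J^p)$.
\end{lemma}

\begin{proof}
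Choose $\sigma\in(d,1)$ with $a^qb^{1-\sigma}>1$. Each level set of $g$ in $[0,1]$ has a finite cover by open intervals of lengths $b^{-k_i}$, where the $k_i$ are positive integers with $\sum_ib^{-\sigma k_i}\le1/3$. By compactness there is $\eta\in(0,1)$ such that every set $\{t\in[0,1]:|g(t)-z|\le\eta\}$, $z\in\R$, has such a cover.

Fix real numbers $z_0,\dots,z_N$. Let $w_n$ be the supremum, over intervals $T\subset\R$ with $|T|\ge1/b_n$, of the proportion of $x\in T$ such that $|g_j(x)-z_j|\le\eta$ for all $n\le j\le N$. In particular, $w_n=1$ for $n>N$. Such a $T$ meets at most $3b_n|T|$ periods of $g_n$, and $b^{-k_i}/b_n\ge1/b_{n+k_i}$. Using the cover for $z_n$, we get
$$w_n\le3\sum_ib^{-k_i}w_{n+k_i}.$$
Downward induction gives $w_n\le b^{-(1-\sigma)(N-n)}$. Thus
\begin{equation}\label{eq:tube}
\big|\{x\in J:|g_n(x)-z_n|\le\eta\text{ for all }n\le N\}\big|\le b^{-(1-\sigma)N}.
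\end{equation}

Let $V\subset c_0$ be a linear subspace with $\dim V\le p$. If $\dist(\Phi(x),V)<\eta a^N/2$, then $(g_n(x))_{n\le N}$ is within $\eta/2$ of the ball of radius $2$ in the space $\{(a^{-n}v_n)_{n\le N}:v\in V\}$, with the supremum norm. This ball has an $\eta/2$-net of at most $(1+8/\eta)^p$ points, whatever $N$ and $V$ are. So by \eqref{eq:tube},
$$\big|\{x\in J:\dist(\Phi(x),V)<\eta a^N/2\}\big|\le(1+8/\eta)^pb^{-(1-\sigma)N}.$$
Hence $\int_J\dist(\Phi(x),V)^{-q}dx$ is bounded uniformly in $V$. It remains to integrate $\Delta^q$ successively in $x_p,\dots,x_1$.
\end{proof}

To gain the factor $r^3$, we show that approximate linear relations involving all of $\Phi(x_1),\dots,\Phi(x_p)$ are very rare when $p$ is large. Put $\mathcal U=\{u\in\R^p:1/2\le|u_j|\le2\text{ for all }j\}$.

\begin{lemma}\label{lem:relations}
For every $A>0$ there are arbitrarily large even $p$ for which the following holds. There are $c,C>0$ and sets $E_N\subset J^p$ with $|E_N|\le Ca^{AN}$ such that, for $x\notin E_N$ and $u\in\mathcal U$, at least $\lfloor cN\rfloor$ indices $n\le N$ satisfy $|\sum_ju_jg_n(x_j)|\ge1$.
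\end{lemma}

\begin{proof}
By Lemma \ref{lem:corr} and diagonal dominance, there are $k_0\in\N$ and $c_0>0$ with the following property. For all $k$ and $m$, the covariance matrix of
$$\mathbf g_m=(g_{m+k_0},g_{m+2k_0},\dots,g_{m+kk_0})$$
on any interval of $\Pa_m$ is at least $c_0$ times the identity.

Take a large even $k$ and $p=k^4$. Put $m_i=2kk_0i$, and let $\mathcal F_i$ be the partition of $J^p$ into products of intervals from $\Pa_{m_i}$. Fix $u\in\mathcal U$ and put $S_i(x)=\sum_ju_j\mathbf g_{m_i}(x_j)\in\R^k$.

Let $x$ be uniform on a cell of $\mathcal F_i$, so that its coordinates are independent. If $\zeta\in[-1/k,1/k]^k$, then $u_j\langle\zeta,\mathbf g_{m_i}(x_j)\rangle$ is bounded by $2$ and has variance at least $c_0|\zeta|^2/4$. Since $\cos t\le1-ct^2$ on $[-4,4]$, symmetrization shows that the characteristic function of $S_i$ has modulus at most $e^{-cp|\zeta|^2}$ at $\zeta$.

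We now use Esseen's concentration argument. The probability density $\prod_{t=1}^kk(1-k|\zeta_t|)_+$ has a non-negative Fourier transform, which is at least $c^k$ on $[-3,3]^k$. Hence the proportion of the cell on which $\|S_i\|_\infty\le3$ is at most
\begin{equation}\label{eq:esseen}
(Ck)^k\int_{\R^k}e^{-cp|\zeta|^2}d\zeta\le(C_1k/\sqrt p)^k=(C_1/k)^k,
\end{equation}
where $C_1$ does not depend on $k$.

On a cell of $\mathcal F_{i+1}$, each coordinate of $S_i$ oscillates by at most $4pLb^{-kk_0}$, which is at most $1$ for large $k$. So $\{\|S_i\|_\infty\le2\}$ is contained in an $\mathcal F_{i+1}$-measurable set whose conditional probability given $\mathcal F_i$ is bounded by \eqref{eq:esseen}.

Put $l=\lfloor N/(4kk_0)\rfloor$. The set where $\|S_i\|_\infty\le2$ for at least $l$ of the indices $0\le i<2l$ has measure at most
$$4^l(C_1/k)^{kl}\le C_k(4C_1/k)^{N/(4k_0)}\le C_ka^{AN},$$
provided that $k$ is large. Let $E_N$ be the union of these sets over a finite $1/p$-net of $\mathcal U$ in the supremum norm. Replacing $u$ by a nearest point of the net changes each sum $\sum_ju_jg_n(x_j)$ by at most $1$, so the lemma follows.
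\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Choose $1<q<1/\alpha_d$ whose conjugate exponent satisfies $\tau'q'<1$. Choose $A$ with $(1-\tau'q')A/(2q')\ge3$, and then $p$ from Lemma \ref{lem:relations}. We have
$$\E(\mu_I*\psi_r(y))^p=\int_{I^p}F(x)\,dx,\qquad F(x)=\E\prod_{j=1}^p\psi_r(y-f(x_j)).$$
Lemma \ref{lem:density} gives $|F|\le C\Delta$.

Let $\chi$ be the characteristic function of $\xi_0$, and let $N$ be the largest integer with $a^N\ge\sqrt r$. For $x\notin E_N$, Fourier inversion and independence give
$$|F(x)|\le Cr^{-p}\sup_{u\in\mathcal U}\prod_{n\le N}\Big|\chi\Big(\frac{a^n}r\sum_ju_jg_n(x_j)\Big)\Big|\le Cr^{-p}\Big(\sup_{|t|\ge r^{-1/2}}|\chi(t)|\Big)^{\lfloor cN\rfloor}.$$
By the Riemann--Lebesgue lemma, the last supremum tends to $0$ as $r\to0$. Since $N$ is of order $\log(1/r)$, the right side is $O(r^B)$ for every $B$.

Now apply H\"older's inequality and Lemma \ref{lem:Lq}, once on $I^p$ and once on $E_N$, which has measure $O(r^{A/2})$. We obtain
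$$\E(\mu_I*\psi_r(y))^p\le C\min\{|I|^{p/q'},\,r^{A/(2q')}\}.$$
The geometric mean of the two bounds, with weights $\tau'q'$ and $1-\tau'q'$, is at most $C|I|^{p\tau'}r^3$.
\end{proof}

\section{Examples}

In this section $J=[0,1]$, $b_n=b^n$, $|a_n|\le a^n$ and $\alpha=\log(1/a)/\log b=2-D$. If $g$ is H\"older with an exponent greater than $\alpha$, then $f$ is $\alpha$-H\"older.

\begin{proof}[Proof of Corollary C]
The first two claims follow from Theorems A and B with $d=0$. If an interval of length $r$ meets $f^{-1}(y)$, then $f$ maps it into $[y-Cr^\alpha,y+Cr^\alpha]$. Since $\ell_J$ is bounded, there are only $O(r^{\alpha-1})$ disjoint intervals of this kind in $J$. This gives the upper bound for every level set.

Suppose that $\ell_J(y)>0$. The function $x\mapsto\ell_{[0,x]}(y)$ is non-decreasing, non-constant, and locally constant off $f^{-1}(y)$. By Theorem B it is $\tau$-H\"older for every $\tau<1-\alpha$. The mass distribution principle gives $\dim_Hf^{-1}(y)\ge1-\alpha$. The set $\{\ell_J>0\}$ is open, and it is dense in $\operatorname{supp}\mu_J=f(J)$.
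\end{proof}

The same argument shows that for these functions Theorem B(ii) fails for every $\tau>1-\alpha$.

From now on $b$ is an integer and $\theta_n=0$. If $g(x)=u(x)-au(bx)$ with $u$ smooth and $1$-periodic, and the $\xi_n$ equal a constant, then $f$ is a multiple of $u$. This well-known example shows that non-degeneracy is needed in Theorem A. The next example shows that the Lipschitz condition cannot be weakened to a H\"older condition.

\begin{example}\label{ex:holder}
Let $0<\alpha<\beta<1$. For every large even $b$, with $a=b^{-\alpha}$, there is a non-constant periodic $\beta$-H\"older function $g$ such that, for all $|a_n|\le a^n$, the graph of $f$ has Hausdorff dimension less than $D$ and $\mu_J$ is singular.
\end{example}

\begin{proof}
Call a base $b$ digit \emph{high} if it is at least $b/2$. Let $S$ be the distribution function of a random number whose digits are independent and uniform among the high digits. Define a $1$-periodic $g$ to be $S(bx)$ on $[0,1/b]$, $1-S(bx-1)$ on $[1/b,2/b]$, and $0$ on $[2/b,1]$. It is H\"older with exponent $1-\log_b2$, which exceeds $\beta$ for large $b$. In particular, $ab/2>1$.

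Call a position in the expansion of $x$ \emph{active} if its digit is $0$ or $1$, or if its digit is high and the preceding position is active. For $n<N$, the active positions up to $N$ and their digits determine $g(b^nx)$ to within $(b/2)^{n+1-N}$. Hence they determine $f(x)$ to within $Ca^N$.

Under Lebesgue measure, activity is an irreducible two-state Markov chain, and the active state has stationary probability $4/b$. Let $E$ be the set of $x$ that have more than $5N/b$ active positions up to $N$ for infinitely many $N$. The exponential large deviation bound for this chain gives $\dim_HE<1$. Since $f$ is $\alpha$-H\"older, its graph over $E$ has dimension at most $\dim_HE+1-\alpha<D$.

There are at most $2^Nb^{5N/b}$ ways to choose at most $5N/b$ active positions together with their digits. So for large $b$,
$$\dim_Hf(J\setminus E)\le\frac{\log_b2+5/b}\alpha<1-\alpha.$$
Thus $\mu_J$ is singular. The rest of the graph lies in $J\times f(J\setminus E)$, which has dimension less than $D$.
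\end{proof}

The last example concerns the threshold in Theorem B(ii).

\begin{example}\label{ex:threshold}
Let $2\le m<b$, let $K\subset[0,1]$ consist of the numbers with base $b$ digits in $\{0,\dots,m-1\}$, and let $g=\dist(\cdot,K+\Z)$. Then $d=\log m/\log b$. If $ab>1>ab^{1-d}$, then $\mu_J$ has no bounded density. If also $ab^{2(1-d)}<1$, then it has no $L^2$ density.
\end{example}

\begin{proof}
The non-zero level sets of $g$ are finite in each period, which gives the value of $d$. The function $f$ is $\alpha$-H\"older and vanishes on $K$. Hence $\mu_J([-Ca^N,Ca^N])\ge(m/b)^N=b^{-(1-d)N}$ for all $N$. Both claims follow, the second by the Cauchy--Schwarz inequality.
\end{proof}

So the $L^2$ conclusion of \cite{Ro} does not extend to all the functions $g$ in Theorem B(i). For $d=0$ the threshold is sharp as well. If $g(x)=\cos2\pi x$ and $ab<1$, then $f$ is a periodic $C^1$ function. It has a critical point, so $\mu_J$ has no bounded density.

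\begin{thebibliography}{99}
\bibitem{ABK} R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, \emph{Level sets of prevalent H\"older functions}, arXiv:2402.08520.
\bibitem{BBR} K. Bara\'nski, B. B\'ar\'any and J. Romanowska, \emph{On the dimension of the graph of the classical Weierstrass function}, Adv. Math. \textbf{265} (2014), 32--59.
\bibitem{Be} S. M. Berman, \emph{Local nondeterminism and local times of Gaussian processes}, Indiana Univ. Math. J. \textbf{23} (1973), 69--94.
\bibitem{BU} A. S. Besicovitch and H. D. Ursell, \emph{Sets of fractional dimensions (V): On dimensional numbers of some continuous curves}, J. London Math. Soc. \textbf{12} (1937), 18--25.
\bibitem{Bu} Z. Buczolich, \emph{Purely unrectifiable sets, fractal percolation and graphs of functions}, arXiv:2606.15745.
\bibitem{Fa} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.
\bibitem{Ha} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. \textbf{17} (1916), 301--325.
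\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.
\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.
\bibitem{Hu} B. R. Hunt, \emph{The Hausdorff dimension of graphs of Weierstrass functions}, Proc. Amer. Math. Soc. \textbf{126} (1998), 791--800.
\bibitem{KMY} J. L. Kaplan, J. Mallet-Paret and J. A. Yorke, \emph{The Lyapunov dimension of a nowhere differentiable attracting torus}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 261--281.
\bibitem{LLZ} C.-K. Lai, K.-S. Lau and P.-F. Zhang, \emph{Hausdorff dimension of images and graphs of some random complex series}, arXiv:2603.05986.
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.
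\bibitem{Liu} P. Liu, \emph{Hausdorff dimension of graphs of Weierstrass-type functions}, arXiv:2612.15169.
\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.
\bibitem{Or} T. Orponen, \emph{On the projections of Ahlfors regular sets in the plane}, arXiv:2410.06872.
\bibitem{RS} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. \textbf{226} (2021), 1057--1100.
\bibitem{Ro} J. Romanowska, \emph{Measure and Hausdorff dimension of randomized Weierstrass-type functions}, arXiv:1312.2812.
\bibitem{SY} B. Selmi and B. Yu, \emph{Assouad spectra and slices of Weierstrass and Takagi graphs}, arXiv:2612.32541.
\bibitem{Sh} W. Shen, \emph{Hausdorff dimension of the graphs of the classical Weierstrass functions}, Math. Z. \textbf{289} (2018), 223--266.
\bibitem{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.
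\end{thebibliography}

\end{document}
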